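\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sum rules for $B^0\to J/\psi\,\eta(\eta')$ and $B_s\to J/\psi\,\eta(\eta')$ decays in the presence of gluons and $SU(3)$ violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $B^0(B_s)\to J/\psi\,\eta(\eta')$ amplitudes are derived with all corrections of first order in the light quark masses and in $1/N_c$. They obey two sum rules which contain no mixing angle, gluonic amplitude, form factor or CKM element. Together with the pion and kaon modes, these rules turn the two $\eta'/\eta$ ratios measured by LHCb into four absolute probabilities, which agree with the data. We show that these decays cannot determine the glueball admixture in $\eta'$. To the same order we find ${\rm Br}(B_s\to J/\psi\pi^0)/{\rm Br}(B_s\to J/\psi\eta)=(2.0\pm0.2)\cdot10^{-4}$.
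\end{abstract}

\section{Introduction}
\label{Sec1}

The axial anomaly couples $\eta$- and $\eta'$-mesons to gluons and makes $\eta'$ heavy \cite{WV}. The decays $B^0\to J/\psi\,\eta(\eta')$ and $B_s\to J/\psi\,\eta(\eta')$ probe this system with a $d\bar d$ and an $s\bar s$ pair respectively. Let $R_d$ and $R_s$ be the ratios of the $\eta'$ to $\eta$ probabilities in $B^0$ and $B_s$ decays, with the $P$-wave phase space divided out.

Andreichikov, Eides, Novikov and Vysotsky \cite{AENV} assumed that the amplitudes are proportional to $\langle0|\bar q\gamma_5q|\eta(\eta')\rangle$ and took these matrix elements from the ghost solution of the $U(1)$ problem. Their analytic expressions satisfy $R_dR_s=1$ for any values of the parameters, as does ordinary two-state mixing \cite{DLO}. The LHCb measurement \cite{LHCb} made since then gives
\begin{equation}
R_d=0.608\pm0.081,\qquad R_s=0.994\pm0.037,\qquad R_dR_s=0.60\pm0.08 .
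\label{data}
\end{equation}

Following \cite{FKR}, this deficit was expressed in \cite{LHCb} as a glueball admixture of about $22\%$ in $\eta'$. In \cite{Com} it was ascribed instead to a real amplitude for production of the meson by gluons. The global fit \cite{KM} includes both mechanisms. There the rates are normalized to the kaon modes by exact $SU(3)$, and a $10\%$ error is added to allow for its violation. First order $SU(3)$ violation was treated systematically in \cite{Jung,LR} for the pion and kaon modes.

Below we replace the hypothesis of \cite{AENV} and the mixing models by an expansion in the quark masses and $1/N_c$, and keep every term of first order. The amplitudes are derived in Section \ref{Sec2}. In Section \ref{Sec3} we eliminate all unknown constants from them. The main result, eqs.~(\ref{sr1}) and (\ref{sr2}), is that $R_d$ and $R_s$ fix the sum of the $\eta$ and $\eta'$ rates in both $B^0$ and $B_s$ decays, whatever mechanism makes $R_dR_s$ differ from one. We also find which consequence of the hypothesis of \cite{AENV} holds in QCD to this order. Isotopic symmetry is taken to be exact until Section \ref{Sec4}.

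\section{The decay amplitudes}
\label{Sec2}

We make two standard assumptions.

The first is that the weak Hamiltonian is a flavor triplet $H_j$, where $j=d,s$ labels the produced antiquark. This covers the transition $\bar b\to c\bar c\bar q_j$ in all its topologies, factorizable or not, and the QCD penguins. The $u$-quark penguin is counted as a first order correction. We omit only the diagrams in which the $u\bar u$ pair of $\bar b\to u\bar u\bar q_j$, or the light pair of an electroweak penguin, enters the external hadrons. In such diagrams $J/\psi$ has to be created by three gluons or a photon.

The second is the validity of the combined expansion \cite{KL} in
\begin{equation}
m_q\sim 1/N_c\sim p^2\sim\delta ,
\end{equation}
where $p$ is the four-momentum of the light meson and hadronic units are implied. Only $p^2$ has to be small; the meson need not be soft. The vertices irreducible with respect to the pseudoscalar nonet are expanded in $m_q$ and $p^2$, and each additional quark loop costs $1/N_c$. Loops of the nonet mesons give terms like $m_P^2\ln m_P^2/(4\pi f_\pi)^2$, for a fast meson as well \cite{hard}. These are $O(\delta^2)$, since $f_\pi^2\sim N_c$. Glueballs, radial excitations and $\eta_c$ stay heavy as $\delta\to0$, so their effects are contained in the coefficients of the expansion.

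Let $\Pi_{ij}$ be the field of the meson $q_i\bar q_j$ and let $m={\rm diag}(m_u,m_d,m_s)$. The first order corrections to the kinetic term are ${\rm tr}(m\,\partial\Pi\,\partial\Pi)$, $({\rm tr}\,\partial\Pi)^2$ and ${\rm tr}(\Box\Pi)^2$. They are removed by the substitution
$$
\Pi\to\Pi+z_1\{m,\Pi\}+z_2\,{\bf 1}\,{\rm tr}\,\Pi+z_3\Box\Pi ,
$$
which respects both the flavor structure and the counting. The leading mass terms are ${\rm tr}(m\Pi^2)$ and $({\rm tr}\,\Pi)^2$. Their corrections are ${\rm tr}(m^2\Pi^2)$, ${\rm tr}(m\Pi m\Pi)$ and ${\rm tr}\,\Pi\,{\rm tr}(m\Pi)$. Hence the mass matrix of the three diagonal fields is
\begin{equation}
{\cal M}^2_{ij}=\nu_i\delta_{ij}+w+v_i+v_j .
\label{mass}
\end{equation}
Here $\nu_i\propto m_i[1+O(m_i)]$, the anomaly term $w$ is $O(1/N_c)$, and $v_i\propto m_i/N_c$.

The matrix (\ref{mass}) is real and symmetric, so its eigenvectors $U_{iP}$, $P=\pi^0,\eta,\eta'$, form an orthogonal matrix. With $c=\cos\varphi$ and $s=\sin\varphi$, their $(u,d,s)$ components are
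\begin{equation}
U_{\pi^0}=\Big(\frac1{\sqrt2},-\frac1{\sqrt2},0\Big),\quad
U_\eta=\Big(\frac c{\sqrt2},\frac c{\sqrt2},-s\Big),\quad
U_{\eta'}=\Big(\frac s{\sqrt2},\frac s{\sqrt2},c\Big).
\label{U}
\end{equation}
This defines the angle $\varphi$. The orthogonality is a property of the normalized fields and does not require the mesons to be made of quarks only.

We write the decay amplitude as $(\epsilon^*_\psi\cdot p_B)A$. Apart from the heavy meson masses, the only invariant on which the vertex can depend is $p^2$. At leading order the spectator $q_i$ of the meson $B_i$ and the antiquark $\bar q_j$ form the light meson. At first order one can insert a mass in either of these lines, expand in $p^2$, or emit the meson from a separate quark loop. The general vertex is therefore
\begin{equation}
T\sum_{ij}B_iH_j\Big[(1+t_1m_i+t_2m_j+t_3p^2)\,\Pi_{ij}+r_0\,\delta_{ij}\,{\rm tr}\,\Pi+O(\delta^2)\Big],
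\label{vertex}
\end{equation}
with complex coefficients and $r_0=O(1/N_c)$. The $B_s$--$B^0$ mass difference is included in $t_1$. The constant $r_0$ collects $W$-exchange, the two-gluon part of the form factor \cite{BN} and the glueball poles.

On the mass shell the term with $t_3$ is not independent. For the off-diagonal mesons $p^2=(\nu_i+\nu_j)/2+O(\delta^2)$. For the diagonal ones the eigenvalue equation of (\ref{mass}) gives
\begin{equation}
m_P^2U_{iP}=\nu_iU_{iP}+w\,n_P+O(\delta^2),\qquad n_P\equiv\sum_jU_{jP}.
\end{equation}
Let us introduce
\begin{equation}
a_i=1+t_1m_i+\frac{t_3\nu_i}2,\quad
b_j=TH_j\Big(1+t_2m_j+\frac{t_3\nu_j}2\Big),\quad
r=r_0+t_3w .
\label{r}
\end{equation}
Then, with relative error $O(\delta^2)$,
\begin{gather}
A(B^+\to J/\psi\pi^+)=a_db_d,\qquad A(B^+\to J/\psi K^+)=a_db_s,\nonumber\\
A(B_s\to J/\psi\bar K^0)=a_sb_d,\label{off}\\
A(B_i\to J/\psi P)=a_ib_i\,x_{iP},\qquad x_{iP}=\sum_j(\delta_{ij}+r)U_{jP}=U_{iP}+r\,n_P .
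\label{x}
\end{gather}
The $u$-quark penguin adds a vertex of the form (\ref{vertex}) with a small overall coefficient. To our accuracy it only changes $b_j$. In the $CP$-averaged rates $|b_j|^2$ is replaced by its average.

\section{Relations between the decay probabilities}
\label{Sec3}

The squared amplitudes are proportional to $\rho={\rm Br}/(\tau M^3\Phi^3)$, where $\tau$ and $M$ are the lifetime and the mass of the decaying meson and
\begin{equation}
\Phi^2=\Big[1-\frac{(m_\psi+m_P)^2}{M^2}\Big]\Big[1-\frac{(m_\psi-m_P)^2}{M^2}\Big].
\label{Phi}
\end{equation}
For $B_s$ decays into the $CP$-even states $J/\psi\,\eta(\eta',\pi^0)$ we use the lifetime $\tau_L$ of the light eigenstate. For $J/\psi\bar K^0$ we use $\tau_H$ and twice the probability of $J/\psi K_S$.

\begin{center}
{\bf Table:} Phase space factors $\Phi^3$ from equation (\ref{Phi})
\end{center}
$$
\begin{array}{ll@{\qquad\qquad}ll}
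B^0\to J/\psi\eta & 0.2543 & B_s\to J/\psi\eta & 0.2695\\
B^0\to J/\psi\eta' & 0.2008 & B_s\to J/\psi\eta' & 0.2169\\
B^+\to J/\psi\pi^+ & 0.2803 & B_s\to J/\psi\pi^0 & 0.2951\\
B^+\to J/\psi K^+ & 0.2594 & B_s\to J/\psi\bar K^0 & 0.2742
\end{array}
$$

There is no pure $s\bar s$ pseudoscalar with which to normalize the $B_s$ decays. However, $a_sb_s=(a_db_s)(a_sb_d)/(a_db_d)$, and by (\ref{off}) all three factors are measured. Thus
\begin{gather}
|x_{dP}|^2=\frac{\rho(B^0\to J/\psi P)}{\rho(B^+\to J/\psi\pi^+)},\nonumber\\
|x_{sP}|^2=\frac{\rho(B_s\to J/\psi P)}{\rho(B_s\to J/\psi\bar K^0)}\,
\frac{\rho(B^+\to J/\psi\pi^+)}{\rho(B^+\to J/\psi K^+)} .
\label{obs}
\end{gather}
The CKM elements, the penguin and the first order $SU(3)$ violation in the vertex cancel in these ratios.

The mixing angle is eliminated by the orthogonality of $U$:
\begin{equation}
\sum_Px_{iP}x^*_{kP}=\sum_j(\delta_{ij}+r)(\delta_{kj}+r^*)=\delta_{ik}+\kappa,\qquad
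\kappa=2\,{\rm Re}\,r+3|r|^2 .
\label{gram}
\end{equation}
The same real number $\kappa$ enters all elements of this matrix. Since $x_{d\pi^0}=-1/\sqrt2$ and $x_{s\pi^0}=0$, the diagonal elements give
\begin{equation}
N_d\equiv2\big(|x_{d\eta}|^2+|x_{d\eta'}|^2\big)=1+2\kappa,\qquad
N_s\equiv|x_{s\eta}|^2+|x_{s\eta'}|^2=1+\kappa .
\label{sr1}
\end{equation}

The off-diagonal element reads $X+Y=\kappa$, where $X=x_{d\eta}x^*_{s\eta}$ and $Y=x_{d\eta'}x^*_{s\eta'}$. It follows that ${\rm Im}\,Y=-{\rm Im}\,X$ and $|Y|^2-|X|^2=\kappa\,{\rm Re}(Y-X)$, that is
\begin{equation}
|Y|-|X|=\kappa\,C,\qquad C=\frac{{\rm Re}\,Y-{\rm Re}\,X}{|Y|+|X|}.
\label{XY}
\end{equation}
At $r=0$ one has $Y=-X=sc/\sqrt2>0$, and in general ${\rm Im}\,X=n_\eta(U_{s\eta}-U_{d\eta})\,{\rm Im}\,r$. Therefore $1-C\simeq({\rm Im}\,X)^2/(2|XY|)$, which is numerically $1.2\,({\rm Im}\,r)^2$. The strong phase affects (\ref{XY}) only at third order, and we put $C=1$. Dividing (\ref{XY}) by $\sqrt{N_dN_s/2}$ and using $R_i=|x_{i\eta'}/x_{i\eta}|^2$ we obtain
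\begin{equation}
\frac{\kappa}{\sqrt{(\frac12+\kappa)(1+\kappa)}}=\frac{\sqrt{R_dR_s}-1}{\sqrt{(1+R_d)(1+R_s)}} .
\label{sr2}
\end{equation}

Equation (\ref{sr2}) expresses $\kappa$ through the two ratios. Equations (\ref{sr1}) then become two sum rules between measured quantities, valid up to $O(\delta^2)$. In particular $2N_s-N_d=1$. For $\kappa=0$ and exact $SU(3)$ they reduce to the relations of two-state mixing \cite{DLO}. There is no third relation of this kind: at first order the four moduli $|x_{iP}|$ depend on two real parameters, $\varphi$ and ${\rm Re}\,r$, and both can be recovered from the moduli by (\ref{sr2}) and (\ref{double}) below.

The data (\ref{data}) give
\begin{equation}
\kappa=-0.078\pm0.018 .
\label{kappa}
\end{equation}
For the normalization we take from \cite{PDG}
\begin{gather*}
{\rm Br}(B^+\to J/\psi\pi^+)=(3.92\pm0.08)\cdot10^{-5},\qquad \tau_{B^+}/\tau_{B^0}=1.076\pm0.004,\\
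{\rm Br}(B_s\to J/\psi K_S)=(1.92\pm0.14)\cdot10^{-5},\qquad \tau_L/\tau_H=0.881\pm0.007,
\end{gather*}
and from \cite{piK} the ratio $(3.83\pm0.04)\cdot10^{-2}$ of the $J/\psi\pi^+$ and $J/\psi K^+$ probabilities. Then (\ref{obs}) becomes
\begin{align*}
{\rm Br}(B^0\to J/\psi P)&=(1.30\pm0.03)\cdot10^{-4}\,\Phi^3|x_{dP}|^2,\\
{\rm Br}(B_s\to J/\psi P)&=(3.48\pm0.26)\cdot10^{-3}\,\Phi^3|x_{sP}|^2 .
\end{align*}
Substituting $|x_{d\eta}|^2=(\frac12+\kappa)/(1+R_d)$, $|x_{s\eta}|^2=(1+\kappa)/(1+R_s)$ and $|x_{i\eta'}|^2=R_i|x_{i\eta}|^2$ we get
\begin{align}
10^5\,{\rm Br}(B^0\to J/\psi\eta)&=0.87\pm0.02\quad[0.96\pm0.10],\nonumber\\
10^5\,{\rm Br}(B^0\to J/\psi\eta')&=0.42\pm0.05\quad[0.47\pm0.06],\nonumber\\
10^4\,{\rm Br}(B_s\to J/\psi\eta)&=4.34\pm0.34\quad[4.45\pm0.25],\nonumber\\
10^4\,{\rm Br}(B_s\to J/\psi\eta')&=3.47\pm0.28\quad[3.53\pm0.22].
\label{pred}
\end{align}
Throughout the paper the errors of the predictions are those of the input data only, and square brackets contain the measured values. The $B_s$ entries are the November 2026 averages of \cite{PDG}, as listed in \cite{KM}. The $B^0$ entries are these averages multiplied by the $B^0/B_s$ ratios $(2.16\pm0.18)\cdot10^{-2}$ and $(1.33\pm0.14)\cdot10^{-2}$ of \cite{LHCb}. The less precise $B^0$ averages listed in \cite{KM}, $1.23\pm0.19$ and $0.59\pm0.12$, exceed our numbers by $1.9$ and $1.3$ standard deviations.

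Since $R_d$ and $R_s$ were used as input, (\ref{pred}) contains two independent tests:
\begin{equation}
N_d=0.84\pm0.04\ \ [0.94\pm0.09],\qquad N_s=0.92\pm0.02\ \ [0.94\pm0.09].
\label{N}
\end{equation}
Here the errors of the two $B_s$ probabilities were treated as fully correlated. Both sum rules are satisfied, although the present accuracy does not yet resolve the predicted deviations from one.

Consider now the hypothesis of \cite{AENV}. With $t=\tan\varphi$, eq.~(\ref{x}) reads
\begin{align}
x_{d\eta}&=\frac c{\sqrt2}\big[1+r(2-\sqrt2\,t)\big],&
x_{d\eta'}&=\frac s{\sqrt2}\big[1+r(2+\sqrt2/t)\big],\nonumber\\
x_{s\eta}&=-s\big[1+r(1-\sqrt2/t)\big],&
x_{s\eta'}&=c\big[1+r(1+\sqrt2\,t)\big].
\end{align}
The terms linear in $r$ cancel in $x_{d\eta'}x_{s\eta}/(x_{d\eta}x_{s\eta'})$, as they do in the model of \cite{Com}. The derivation in Section \ref{Sec2} applies equally when $B_iH_j$ is replaced by the source of a pseudoscalar density. It gives $\langle0|\bar q_i\gamma_5q_i|P\rangle=g_i(U_{iP}+r_5n_P)$, with the same $U$ but with other constants $g_i$ and $r_5=O(\delta)$. Consequently, up to $O(\delta^2)$,
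\begin{equation}
\frac{R_d}{R_s}=\tan^4\varphi=
\left|\frac{\langle0|\bar d\gamma_5d|\eta'\rangle\,\langle0|\bar s\gamma_5s|\eta\rangle}
{\langle0|\bar d\gamma_5d|\eta\rangle\,\langle0|\bar s\gamma_5s|\eta'\rangle}\right|^2 .
\label{double}
\end{equation}
So the hypothesis is correct for $R_d/R_s$, first order corrections included. For the product $R_dR_s$ it would require ${\rm Re}\,r=r_5$, which no symmetry enforces. The right-hand side of (\ref{double}) is the combination used to define the mixing angle on the lattice \cite{ETM}. The data (\ref{data}) give $\varphi=41.5^\circ\pm1.0^\circ$, and the lattice result is $39.3^\circ\pm2.0^\circ$.

The gluonic angle of \cite{LHCb} has no such universal meaning. Split (\ref{x}) into its octet and singlet parts:
\begin{equation}
x_{iP}=\Big(U_{iP}-\frac{n_P}3\Big)+(1+3r)\frac{n_P}3 .
\end{equation}
Suppose that the singlet $|\eta_1\rangle$ in the wave functions is replaced by $\cos\chi\,|\eta_1\rangle+\sin\chi\,|G\rangle$, and that the glueball $G$ is produced with relative amplitude $g$. The octet part does not change, and the whole effect is
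\begin{equation}
1+3r\to(1+3r)\cos\chi+g\sin\chi .
\end{equation}
Any $\chi$ is thus absorbed in $r$ exactly, and no improvement in the accuracy of these rates can determine it. This explains why the $B$ decays lose their sensitivity to the admixture in the fit \cite{KM} once a gluonic amplitude is allowed.

Since $|1+3r|^2=1+3\kappa$, the value (\ref{kappa}) can be read in three equivalent ways. Pure glueball mixing gives $\sin^2\chi=0.23\pm0.06$, close to the result of \cite{LHCb}. A real gluonic amplitude gives $r_0=-0.041\pm0.010$, close to the result of \cite{Com}. Finally, by (\ref{r}), one may have neither, and only a weak dependence of the ordinary spectator amplitude on the meson mass. With $w\approx0.28~{\rm GeV}^2$ (see Section \ref{Sec4}) the slope $t_3\approx-1/(2.6~{\rm GeV})^2$ is enough.

The ansatz of \cite{LHCb}, with the glueball in $\eta'$ alone, is not of the form (\ref{x}). For the angles found there it gives $N_d=0.90$ and $N_s=0.88$, and violates $2N_s-N_d=1$ at first order.

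One combination of the sum rules holds without the $1/N_c$ expansion. Expand around the $SU(3)$ symmetric point in the traceless part $m'$ of the quark mass matrix, with $\eta$ treated as a member of the octet. We have $3\otimes\bar3=1\oplus8$, and $8\otimes8$ contains one singlet and two octets. Hence there are exactly three invariants linear in $m'$. Two of them have the form of the $t_1$ and $t_2$ terms in (\ref{vertex}). The third is $\sum_iB_iH_i\,{\rm tr}(m'\Pi)$, and it includes the mixing of $\eta$ with all singlet states. It adds the same first order quantity $\xi$ to both normalized amplitudes:
$$
x_{d\eta}=\frac1{\sqrt6}+\xi,\qquad x_{s\eta}=-\frac2{\sqrt6}+\xi .
$$
The imaginary part of $\xi$ enters the moduli only at second order, so
\begin{equation}
|x_{d\eta}|+|x_{s\eta}|=\sqrt{3/2}+O(m'^2)\approx1.22\quad[1.23\pm0.05].
\label{eta}
\end{equation}
The existence of $SU(3)$ relations involving the $\eta$ amplitudes was mentioned in \cite{LR}. Equation (\ref{x}) gives $c/\sqrt2+s=1.19$ for the same sum; the difference is of second order in $m'$.

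We can estimate the omitted $O(\delta^2)$ terms, but cannot bound them. The measured first order corrections are $|b_sV_{cd}/(b_dV_{cs})|-1\approx0.23$, $|a_s/a_d|-1\approx-0.02$ and $|1+3r|-1\approx-0.12$. Their products suggest an error of about $3\%$ in the amplitudes, or $6\%$ in (\ref{pred}) and (\ref{N}).

Semileptonic decays of charm give an independent check. The weak current is exactly a triplet, so (\ref{off}) and (\ref{x}) hold for the form factors $f_+(0)$, with their own value of $r$. The measurements \cite{BES} correspond to
$$
f^{D\eta}=0.345(9),\quad f^{D\eta'}=0.263(26),\quad f^{D_s\eta}=0.464(10),\quad f^{D_s\eta'}=0.539(26).
$$
The lattice values \cite{MILC} are $f^{D\pi}=0.630(5)$, $f^{DK}=0.745(3)$ and $f^{D_sK}=0.631(2)$. Normalizing as in (\ref{obs}) we find $|x_{d\eta}|=0.548$, $|x_{d\eta'}|=0.418$, $|x_{s\eta}|=0.622$ and $|x_{s\eta'}|=0.723$. The three quantities which should all equal $\kappa$ are
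\begin{equation}
\frac{N_d-1}2=-0.03(4),\qquad N_s-1=-0.09(6),\qquad |Y|-|X|=-0.04(4),
\end{equation}
with correlated errors. Equation (\ref{double}) gives $\varphi=39.0^\circ\pm1.6^\circ$. The sum $|x_{d\eta}|+|x_{s\eta}|$ is $1.17\pm0.02$, against $1.19$ from (\ref{x}). These numbers are consistent with the above estimate of the error.

\section{The effects of the $u$- and $d$-quark mass difference}
\label{Sec4}

The decay $B_s\to J/\psi\pi^0$ was estimated in \cite{AENV} at leading order, from the mixing of $\pi^0$ with the octet $\eta$. The importance of $\eta'$ in such mixing is well known \cite{Kroll}. We now calculate this decay with the first order corrections, neglecting QED effects. No new hadronic constant is needed.

In the isotopic limit ${\cal M}^2_{ij}=\sum_Pm_P^2U_{iP}U_{jP}$ and $v_u=v_d\equiv v$. For $\varphi=41.5^\circ$ the off-diagonal elements of (\ref{mass}) are
\begin{align}
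w+2v&=\tfrac12\big(c^2m_\eta^2+s^2m_{\eta'}^2-m_\pi^2\big)=0.2765~{\rm GeV}^2,\nonumber\\
w+v+v_s&=\tfrac1{\sqrt2}\,sc\,\big(m_{\eta'}^2-m_\eta^2\big)=0.2166~{\rm GeV}^2,
\end{align}
so that $v_s-v=-0.060~{\rm GeV}^2$. We use the quark mass ratios \cite{PDG}
$$
z=\frac{m_d-m_u}{m_d+m_u}=0.368\pm0.019,\qquad S=\frac{2m_s}{m_u+m_d}=27.3 .
$$
Since $v_i\propto m_i$, we have $v_d-v_u=2z(v_s-v)/(S-1)$. Also $\nu_d-\nu_u=2zm_\pi^2$, up to a negligible relative correction of order $m_u+m_d$. First order perturbation theory for the matrix (\ref{mass}) gives
\begin{gather}
U_{\pi^0}\to U_{\pi^0}+\sum_{P=\eta,\eta'}\varepsilon_PU_P,\qquad U_P\to U_P-\varepsilon_PU_{\pi^0},\label{shift}\\
\varepsilon_P=-\frac{U_{\pi^0}^T{\cal M}^2U_P}{m_P^2-m_\pi^2}
=\frac{\sqrt2\,z}{m_P^2-m_\pi^2}\Big[m_\pi^2U_{dP}+\frac{v_s-v}{S-1}\,n_P\Big].
\end{gather}
Numerically $\varepsilon_\eta=0.0161$ and $\varepsilon_{\eta'}=0.0027$.

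A direct coupling of $B_s$ to the isovector field needs both a separate quark loop and a mass insertion in that loop. It is of order $(m_d-m_u)/N_c$, which is $O(\delta^2)$ relative to $\varepsilon_P\sim(m_d-m_u)/m_s$. Hence $x_{s\pi^0}=\varepsilon_\eta x_{s\eta}+\varepsilon_{\eta'}x_{s\eta'}$. The ratio $x_{s\eta'}/x_{s\eta}$ equals $-\sqrt{R_s}$ up to a phase of order ${\rm Im}\,r$, which affects the rate only at second order. We obtain
\begin{equation}
\frac{{\rm Br}(B_s\to J/\psi\pi^0)}{{\rm Br}(B_s\to J/\psi\eta)}
=\frac{\Phi^3_{\pi^0}}{\Phi^3_\eta}\big(\varepsilon_\eta-\varepsilon_{\eta'}\sqrt{R_s}\big)^2=(2.0\pm0.2)\cdot10^{-4},
\label{pi0}
\end{equation}
where the error comes mainly from $z$. This replaces the estimate $1.5\cdot10^{-4}$ of \cite{AENV}. It corresponds to ${\rm Br}(B_s\to J/\psi\pi^0)\approx0.9\cdot10^{-7}$ $[<1.2\cdot10^{-5}]$ \cite{Belle}.

The same mixing corrects the results of Section \ref{Sec3}. By (\ref{shift}), $x_{d\eta}$ and $x_{d\eta'}$ increase by $\varepsilon_P/\sqrt2$, while $x_{s\eta}$ and $x_{s\eta'}$ do not change. The difference $a_d-a_u=2z(a_s-a_d)/(S-1)$ is negligible. The $B^0\to J/\psi\eta$ rate thus grows by $4.5\%$, the $B^0\to J/\psi\eta'$ rate by $1\%$, and the sum in (\ref{eta}) by $0.01$. Removing this effect from the measured ratio we get $R_d=0.629$, and (\ref{sr2}) gives $\kappa=-0.073\pm0.018$. Restoring it in the rates, we find that (\ref{pred}) becomes
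\begin{align}
{\rm Br}(B^0\to J/\psi\eta)&=0.91\cdot10^{-5},& {\rm Br}(B^0\to J/\psi\eta')&=0.43\cdot10^{-5},\nonumber\\
{\rm Br}(B_s\to J/\psi\eta)&=4.36\cdot10^{-4},& {\rm Br}(B_s\to J/\psi\eta')&=3.49\cdot10^{-4},
\label{final}
\end{align}
with the same errors.

\section{Conclusions}
\label{Sec5}

To first order in the quark masses and $1/N_c$, the four $B^0(B_s)\to J/\psi\,\eta(\eta')$ rates normalized as in (\ref{obs}) depend only on the mixing angle and on one real number $\kappa$. The angle is common to these decays and to the pseudoscalar densities, which justifies the hypothesis of \cite{AENV} for $R_d/R_s$. The number $\kappa$ depends on the process, and we have taken it from the measured ratios rather than calculated it. Glueball mixing, production by gluons and the dependence of the amplitude on the meson mass all contribute to it and cannot be separated.

Whatever their proportions, the sum rules (\ref{sr1}) and (\ref{sr2}) hold. They lead to the probabilities (\ref{final}), which agree with experiment, and the same expansion gives the prediction (\ref{pi0}). The sum rules apply, with other values of $\kappa$, to the decays with $\psi(2S)$ in place of $J/\psi$. A sharper test needs, above all, better measurements of $B_s\to J/\psi K_S$ and $B^0\to J/\psi\eta$.

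\end{document}
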